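# The general static spherical perfect fluid solutions with constant EoS parameter: all closed-form cases in $D\ge4$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In four dimensions, the general static spherically symmetric solution for a perfect fluid with $p=w\rho$ has been found for $w=-1,-1/3,-1/5$ and, most recently, $w=-1/6$. We determine all pairs $(D,w)$, with spacetime dimension $D\ge4$, for which the problem can be solved in closed form, and we supply the general solutions. There are six families, and two isolated cases: $w=2/5$ and $w=-1/5$ in $D=11$. The isolated cases have algebraic metrics, and the first contains a fluid sphere with a regular centre, positive pressure and subluminal sound speed. For every other pair we prove that no nonvacuum solution, apart from the familiar power law, can be expressed through algebraic functions, quadratures, solutions of linear differential equations and elliptic functions, in any radial coordinate. This also strengthens the known four-dimensional result.

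## 1 Introduction: closed-form fluid spheres for the isothermal EoS

Few exact static spherical solutions are known for Einstein's equations with a perfect fluid obeying the isothermal equation of state (EoS),

$$G_{\mu\nu}=\kappa\left[(\rho+p)U_\mu U_\nu+p\,g_{\mu\nu}\right],\qquad p=w\rho .\tag{1}$$

We take the fluid to be at rest in the $D$-dimensional metric

$$ds^2=-B(z)\,dt^2+A(z)\,dz^2+r(z)^2d\Omega^2,\qquad A,B>0,\tag{2}$$

where $d\Omega^2$ is the metric of the unit $(D-2)$-sphere and $z$ is any radial coordinate. Static dust must have $\rho=0$, so we assume $w\ne0$.

For $D=4$, the case $w=-1$ is vacuum with a cosmological constant, and $w=-1/3$ was treated by Chernin, Santiago and Silbergleit [1]. Semiz found the general solutions for $w=-1/5$ [2] and $w=-1/6$ [3]; the former value had been singled out by Ivanov [4]. Iacono and Llibre [5] showed that the associated planar system has a Liouvillian first integral only for these four values, and recent work quotes the same list [6]. Their theorem concerns first integrals, and it leaves open solutions in terms of non-Liouvillian functions such as Bessel or Heun functions. For $D>4$, Maeda [7] solved the case $w=-(D-3)/(D+1)$. He also drew attention to $w=-(D-3)/(D-1)$ and $w=-(D-3)/[2(D-1)]$.

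To decide which cases are solvable, we use a wide notion of closed form, modelled on Umemura's classical functions [8].

**Definition.** Start from the field $\mathbb C$ and enlarge it finitely many times, within the meromorphic functions of $z$ on a disc. At each step, adjoin one of the following:

- (a) a function algebraic over the field obtained so far;
- (b) a fundamental system of solutions, with their derivatives, of a homogeneous linear differential equation with coefficients in that field;
- (c) $\wp(f)$ and $\wp'(f)$, where $\wp$ is a Weierstrass function and $f$ is in that field.

A solution has *closed form* if, on some interval of some radial coordinate $z$, the functions $A,B,r$ belong to such a field.

Step (b) yields $z$ itself, exponentials and indefinite integrals. It also yields hypergeometric, Bessel and Heun functions of any argument already constructed.

We use the parameters

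$$N=D-3,\qquad b=\frac{w-1}{2w},\qquad a=2+\frac2N-b .\tag{3}$$

**Theorem.** *Let $D\ge4$, and let $w\neq0$ be real.*

*(i) If $(D,w)$ is in Table 1, every solution has closed form and is given locally by the entry in the last column.*

*(ii) Otherwise no nonvacuum solution has closed form, except the power-law solution with $B\propto r^{4w/(1+w)}$ and $p\propto r^{-2}$, when it exists.*

**Table 1.** The solvable cases.

| Condition | $D$ | $w$ | General solution |
|---|---|---|---|
| $b=1$ | any | $-1$ | $\Lambda$-vacuum |
| $a=1$ | any | $-\frac{D-3}{D+1}$ | Ref. [7] |
| $a=b$ | any | $-\frac{D-3}{D-1}$ | (11) |
| $a=\frac12$ | any | $-\frac{D-3}{2(D-1)}$ | (12) |
| $b=2$ | any | $-\frac13$ | (13) |
| $a=2$ | $\ne7$ | $\frac{D-3}{D-7}$ | (14) |
| $(a,b)=(3,-\frac34)$ | $11$ | $\frac25$ | (17) |
| $(a,b)=(-\frac34,3)$ | $11$ | $-\frac15$ | (18) |

The solution of [3] is the $D=4$ member of the fourth row. The value $b=1/2$ describes pressure without density ($w=\infty$). We call $(a,b)$ *special* if it is in Table 1 or has $b=1/2$.

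The differential equations behind part (i) have been studied in other settings. Gavrilov and Melnikov [9] integrated cosmological models with two exponential potentials, and the six families have counterparts there. The isolated cases correspond to sporadic members of Moulin Ollagnier's classification of Liouvillian Lotka–Volterra systems [10], which suggested them. Polynomials of the form (15) occur in solutions of Emden–Fowler equations [11]. Our contributions are the fluid spacetimes, the proof that they are the general solutions, and part (ii). The proofs do not rely on those classifications.

We will use the Buchdahl transformation [12, 7], which maps static perfect fluid solutions to one another:

$$B\to\frac1B,\qquad g_{ij}\to B^{2/N}g_{ij},\qquad p\to B^{-2/N}p,\qquad \frac1w\to-\frac1w-2-\frac4N .\tag{4}$$

Here $g_{ij}$ is the spatial metric. The transformation interchanges $a$ and $b$, and it preserves closed form.

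## 2 Solutions for the special values of $w$

### 2.1 The field equations

Choose a radial coordinate $\tau$ with $A=Br^{2N+2}$, and denote $d/d\tau$ by a prime. Put

$$u=\left(\ln (Br^N)\right)',\qquad v=(\ln r^N)',\qquad K=N^2Br^{2N},\qquad Q=\frac{2N}{N+1}\,\kappa pA .\tag{5}$$

The relevant curvature components are

$$R^t{}_t=-\frac{u'-v'}{2A},\qquad R^\theta{}_\theta=\frac{K-v'}{NA},\qquad G^\tau{}_\tau=\frac{(N+1)(uv-K)}{2NA}.$$

By (1) these equal $-\kappa[N\rho+(N+2)p]/(N+1)$, $\kappa(\rho-p)/(N+1)$ and $\kappa p$, respectively. Conservation of stress-energy gives $p\propto B^{b-1}$. The field equations are therefore

$$\begin{gathered}u'=K+aQ,\qquad v'=K+bQ,\qquad uv=K+Q,\\ K'=(u+v)K,\qquad Q'=(bu+av)Q .\end{gathered}\tag{6}$$

Conversely, a solution of (6) with $K>0$ and $Q\ne0$ gives the nonvacuum spacetime

$$ds^2=-\frac{K\,dt^2}{N^2r^{2N}}+r^2\Big(\frac{K}{N^2}\,d\tau^2+d\Omega^2\Big),\qquad r^N=e^{\int v\,d\tau},\qquad \kappa p=\frac{N(N+1)Q}{2r^2K}.\tag{7}$$

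The transformation (4) is the symmetry $(u,a)\leftrightarrow(v,b)$ of (6).

If $r$ is constant, then $K+Q=K+bQ=0$, so $b=1$. In every other case we may set $X=K/v^2$ and $Y=Q/v^2$. With a dot denoting $(r/N)\,d/dr$, we obtain the Lotka–Volterra system

$$\dot X=X\,[\,1-X+(1-2b)Y\,],\qquad \dot Y=Y\,[\,a+(b-2)X-bY\,].\tag{8}$$

In any radial coordinate,

$$X=\frac{A}{(dr/dz)^2},\qquad Y=\frac{2\kappa p\,r^2X}{N(N+1)},\qquad \frac{\dot B}{B}=X+Y-1 .\tag{9}$$

For $b\ne1$, both brackets in (8) vanish at exactly one point,

$$X_*=\frac{a+b-2ab}{2(1-b)^2},\qquad Y_*=\frac{a+b-2}{2(1-b)^2}.\tag{10}$$

When $X_*>0$ this is the power-law solution of the Theorem, which for $D=4$ goes back to Tolman [13].

### 2.2 The six families

**The cases $b=1$ and $a=1$.** For $b=1$, Birkhoff's theorem gives the Schwarzschild–Tangherlini–(anti-)de Sitter and Nariai solutions. Their Buchdahl transforms exhaust the case $a=1$ [7].

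**The case $a=b$.** Here $u-v=2NM$ is constant. Define $z$ by $K=N^2z^{2N}$, so that $Q=N^2c\,z^{2N+2}$ with $c$ constant. The function $z$ is not constant, since $u+v\equiv0$ would imply $-u^2=K(1-1/a)>0$. The constraint $uv=K+Q$ becomes $(z'/z)^2=\Delta$, where $\Delta=M^2+z^{2N}+cz^{2N+2}$. Hence

$$ds^2=-B\,dt^2+B^{-1/N}\Big(\frac{z^{2N}dz^2}{\Delta}+z^2d\Omega^2\Big),\qquad \ln B=2NM\!\int\!\frac{dz}{z\sqrt\Delta},\tag{11}$$

with $\kappa p=\frac12N(N+1)\,cB^{1/N}$.

**The case $a=1/2$.** Following [3], we first solve the dual case $b=1/2$. The first equation of (8) gives $1/X=Z$, where $Z(r)=1-C/r^N$. Write $B=f^2$ and $\kappa p=(N+1)c/f$. The last equation of (9) then reads $d(f/\sqrt Z)/dr=c\,rZ^{-3/2}$. Applying (4) and renaming the coordinate, we get

$$ds^2=-\frac{dt^2}{f^2}+|f|^{4/N}\Big(\frac{dz^2}{Z}+z^2d\Omega^2\Big),\qquad f=\sqrt Z\Big(C_1+c\!\int\!\frac{z\,dz}{Z^{3/2}}\Big),\tag{12}$$

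with $Z=1-C/z^N$ and $\kappa p=(N+1)c\,f^{-1}|f|^{-4/N}$.

**The cases $b=2$ and $a=2$.** For $b=2$ the second equation of (8) decouples: $r\,dY/dr=2Y(1-NY)$. Its nonzero solutions are $NY=cr^2/h$, where $h=c_0+cr^2$, and we may take $h>0$. Since $p\propto B$, eq. (9) gives $B=1/(hX)$ after a rescaling of $t$. The first equation of (8) then becomes $d(r^NB/\sqrt h)/dr=Nr^{N-1}h^{-3/2}$. Thus, for $w=-1/3$ in every dimension,

$$ds^2=-B\,dt^2+\frac{dr^2}{hB}+r^2d\Omega^2,\qquad B=\frac{\sqrt h}{r^N}\Big(C+N\!\int\!\frac{r^{N-1}dr}{h^{3/2}}\Big),\tag{13}$$

with $\kappa p=\frac12(N+1)cB$. Using the same functions $h$ and $B$, now of $z$, the Buchdahl transform gives the general solution for $a=2$:

$$ds^2=-\frac{dt^2}{B}+B^{2/N}\Big(\frac{dz^2}{hB}+z^2d\Omega^2\Big),\qquad \kappa p=\tfrac12(N+1)\,cB^{1-2/N}.\tag{14}$$

### 2.3 The two cases in eleven dimensions

For real constants $\alpha,\beta$, define

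$$P_2=z^2+\alpha,\qquad P_3=z^3+3\alpha z+\beta,\qquad P_4=4zP_3-3P_2^2,\qquad P_6=9P_2P_4-8P_3^2 .\tag{15}$$

Each $P_k$ is monic of degree $k$, and

$$\partial_zP_3=3P_2,\qquad \partial_zP_4=4P_3,\qquad \partial_zP_6=18zP_4-12P_2P_3 .\tag{16}$$

**Proposition.** *For $D=11$, the general nonvacuum solution with $w=2/5$ is*

$$ds^2=-\frac{|P_4|^{5/3}}{|P_6|}\,dt^2+L^2\,\frac{|P_6|^{1/4}}{|P_4|^{1/12}}\Big(\frac{3P_4}{8P_6}\,dz^2+d\Omega^2\Big),\tag{17}$$

*and the one with $w=-1/5$ is*

$$ds^2=-\frac{|P_6|}{|P_4|^{5/3}}\,dt^2+L^2\,|P_4|^{1/3}\Big(\frac{3P_4}{8P_6}\,dz^2+d\Omega^2\Big).\tag{18}$$

*Here $L>0$, and $z$ ranges over an interval on which $P_4P_6>0$. In both cases $\kappa p=4P_6^2/(3r^2P_4^3)$, where $r^2$ is the coefficient of $d\Omega^2$.*

*Proof.* Using $4zP_3=P_4+3P_2^2$ in (16), we find

$$2P_3\,\partial_zP_6=9P_4^2+3P_2P_6 .\tag{19}$$

Define $\tau$ by $z'=P_6$, and set

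$$u=\frac{16P_3P_6}{3P_4},\qquad v=\partial_zP_6-\frac u4,\qquad K=24P_4P_6,\qquad Q=\frac{8P_6^3}{9P_4^2}.\tag{20}$$

Then $P_4'/P_4=3u/4$ and $P_6'/P_6=v+u/4$. These give the equations for $K'$ and $Q'$ in (6), with $(a,b)=(3,-3/4)$. Next, by (19), (16) and (15),

$$uv=24P_4P_6+\frac{8P_6^2}{9P_4^2}\,(9P_2P_4-8P_3^2)=K+Q,$$

$$u'=\frac{16P_2P_6^2}{P_4}+uv-\frac{u^2}{2}=uv+2Q=K+3Q .$$

The equation for $v'$ follows by differentiating $uv=K+Q$. So (20) solves (6). Since $r^8\propto|P_6||P_4|^{-1/3}$, eq. (7) gives (17) and the stated pressure.

It remains to show that every solution arises in this way. Take any real initial data $(u,v,K,Q)$ with $K>0$, $Q\ne0$ and $uv=K+Q$. The last two equations of (20) determine nonzero real numbers $P_4$ and $P_6$, because they imply $K^3/Q=15552\,P_4^5$. Now determine, in this order, $P_3$ from the first equation of (20), $P_2$ from $P_6=9P_2P_4-8P_3^2$, $z$ from $v+u/4=18zP_4-12P_2P_3$, and $\alpha,\beta$ from the first two equations of (15). Substitution gives

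$$uv-K-Q=24P_6\,(4zP_3-3P_2^2-P_4),$$

so the remaining equation of (15) holds too. Thus (20) realizes all initial data, and uniqueness for (6) shows that (17) is general. Its Buchdahl transform is (18). ∎

This proves part (i) of the Theorem.

## 3 Absence of closed-form solutions for the other values of $w$

Throughout this section $(a,b)$ is not special. By (4) we may assume $a>b$, so that $a>1$ and $b<2$.

We first show that (8) has no invariant algebraic curves other than the axes. We then show that a single closed-form trajectory would force a certain linear equation to have a rational solution. Finally we show that no such rational solution exists.

### 3.1 Invariant algebraic curves

**Lemma 1.** *If the equation*

$$x(x-1)\,h_x+[(\lambda+\mu)x-\lambda]\,h=c,\qquad c\ne0\ \text{constant},\tag{21}$$

*has a rational solution, then one of $\lambda$, $\mu$, $1-\lambda-\mu$ is a positive integer. Equivalently, this condition is necessary for $x^{\lambda-1}(1-x)^{\mu-1}$ to have a primitive equal to $x^\lambda(1-x)^\mu$ times a rational function.*

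*Proof.* The only possible poles of $h$ are $0$ and $1$. A pole of order $k$ requires $\lambda=k$ or $\mu=k$, respectively. If $h$ is a polynomial of degree $k\ge0$, its leading term requires $k+\lambda+\mu=0$. ∎

**Lemma 2.** *The only irreducible invariant algebraic curves of (8) in $\mathbb C^2$ are $X=0$ and $Y=0$.*

*Proof.* We expand along the two known invariant curves, in the spirit of [10]. Suppose $f(X,Y)=0$ is another one, with $f$ irreducible. Write $f$ as a polynomial in $X+Y=u/v$ and $Y=Q/v^2$. Let $m\ge1$ be the least integer for which $F=v^mf$ is a polynomial in $u,v,Q$.

Give $u,v,Q$ the weights $1,1,2$. Then $F$ is homogeneous of weight $m$, and it is not divisible by $v$, $Q$ or $K=uv-Q$. Invariance implies that $F$ divides $F'$. The quotient has weight one, so

$$F'=(iv+ju)F$$

for some constants $i,j$.

*Expansion in $Q$.* Write $F=F_0+F_1Q+\cdots$, and use $u'=uv+(a-1)Q$ and $v'=uv+(b-1)Q$. At order zero, $uv(\partial_u+\partial_v)F_0=(iv+ju)F_0$. Hence, up to a constant factor,

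$$F_0=u^iv^j(u-v)^l,$$

where $i,j,l$ are nonnegative integers with sum $m$.

At first order, put $u-v=1$ and $h=F_1/F_0-i/u+j/v$. The equation becomes

$$uv\,\frac{dh}{du}+(bu+av)\,h=(a+b-1)(j-i)-(a-b)\,l .\tag{22}$$

By Lemma 1, either one of $a$, $b$, $1-a-b$ is a positive integer, or

$$(a+b-1)(j-i)=(a-b)\,l .\tag{23}$$

We also have $l\le1$. Indeed, $(X,Y)=(1,0)$ is a saddle of (8), with eigenvalues $-1$ and $2/N$. Exactly two invariant analytic curves pass through a saddle, and they are smooth and transversal [14]. One of them is $Y=0$. Since $f$ has no repeated factor, $f(X,0)=X^i(X-1)^l$ has at most a simple zero at $X=1$.

*Expansion in $K$.* For $b\ne0$, the substitution

$$(u,v,K,Q,a,b)\to(bu,\;av,\;abQ,\;abK,\;1/a,\;1/b)$$

preserves (6). The derivation of (23) used no restriction on $a,b$, so it applies again. It shows that

$$\tilde\imath=i/a,\qquad \tilde\jmath=j/b,\qquad \tilde l=m-\tilde\imath-\tilde\jmath\tag{24}$$

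are nonnegative integers. It also shows that either one of $1/a$, $1/b$, $1-1/a-1/b$ is a positive integer, or

$$\Big(\frac1a+\frac1b-1\Big)(\tilde\jmath-\tilde\imath)=\Big(\frac1a-\frac1b\Big)\tilde l .\tag{25}$$

*Case $b>0$.* Here $1<a<4$. The values $b=1$ and $a=2$ are special, and $a=3$ forces $N=b=1$. So neither $a$ nor $b$ is an integer, and (23) holds.

If $l=1$, the integer $j-i=(a-b)/(a+b-1)$ lies strictly between $0$ and $2$. It equals $1$, which gives the special value $b=1/2$.

If $l=0$, then $i=j>0$ and $\tilde l=(2-s)i$, where $s=1/a+1/b$. Thus $s\le2$ and $1/b<2$, so none of $1/a$, $1/b$, $1-s$ is a positive integer. But (25) reduces to $1-s=2-s$, a contradiction.

*Case $b<0$.* Now $a>2$, and (24) forces $j=0$. Equation (23) would give $m=0$, so $a$ is an integer. Equation (25) reduces to $(2-a)i=(a-b)l$, which would also give $m=0$. Hence $k=-1/a-1/b$ is a nonnegative integer, and $k\neq0$ because $a+b\ne0$.

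It follows that $b=-a/(ka+1)>-1$, so $a=2+2/N-b<5$. For $a=4$ we get $N=1+2/(4k-1)$, which is never an integer. For $a=3$ we get $N=2+6/(3k-2)$, which is an integer only for $k=1$. This is the special case $N=8$, $(a,b)=(3,-3/4)$.

*Case $b=0$.* Again $a>2$. Write $F=G_0+G_1K+\cdots$, and use $u'=auv+(1-a)K$ and $v'=K$. Order zero gives $j=0$ and $G_0\propto u^{\tilde\imath}v^{m-\tilde\imath}$, with $\tilde\imath=i/a$. At first order and $v=1$, the Laurent polynomial $h=G_1/G_0+\tilde\imath/u$ obeys

$$a\,u\,h_u+(u+1)h=-(a-2)\tilde\imath-l .$$

The right side is a nonzero constant, so $h\neq0$. The left side then contains at least two different powers of $u$, because $ak+1\ne0$ for every integer $k$. This is a contradiction. ∎

### 3.2 A consequence of one closed-form solution

Let $\phi(X,Y)=\dot Y/\dot X$ be the slope of the vector field (8). The next lemma follows the approach of Singer [15] and Casale [16], in which solvability forces a geometric structure transverse to the trajectories. Its proof uses Godbillon–Vey sequences [17].

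**Lemma 3.** *Suppose a nonconstant trajectory of (8), off the axes, has a closed-form parametrization $X(z),Y(z)$. Then there is a rational function $S(X,Y)$ with*

$$S_X+\phi S_Y+2\phi_YS+\phi_{YYY}=0 .\tag{26}$$

*Proof.* By Lemma 2, $X(z)$ and $Y(z)$ are algebraically independent over $\mathbb C$. Let $\mathbb C=\mathcal F_0\subset\mathcal F_1\subset\cdots$ be the fields of the Definition. Let $n\geq1$ be least such that $X$ and $Y$ are both algebraic over $\mathcal F_n$, and put $\mathcal F=\mathcal F_n(X,Y)$.

We use algebraic differential forms of the finitely generated field $\mathcal F$ over $\mathbb C$. These are the rational forms on a variety with function field $\mathcal F$, on which $\partial=d/dz$ is a vector field. The form $\omega=dY-\phi\,dX$ satisfies $\omega(\partial)=0$ and $\omega\wedge d\omega=0$.

*Step 1: a transversal symmetry.* The derivations of $\mathcal F_n$ over $\mathcal F_{n-1}$ are spanned by derivations that commute with $\partial$. For a step of type (b), these form the Lie algebra of the differential Galois group [18, Ch. 1]. For type (c), take $\wp'(f)\,\partial/\partial\wp(f)$. Type (a) is excluded by the choice of $n$. These derivations extend uniquely to $\mathcal F$, where they still commute with $\partial$.

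We claim that $\omega(\delta)\ne0$ for one such derivation $\delta$. If not, $X$ and $Y$ are algebraically dependent over $\mathcal F_{n-1}$. They are not both algebraic over it, so their relations are generated by one irreducible polynomial $f$, and some $\delta$ has $\delta X\ne0$. Applying this $\delta$ to $f(X,Y)=0$ shows that $f$ divides $\dot Xf_X+\dot Yf_Y$.

Now evaluate the coefficients of $f$ at a generic value of $z$. The resulting complex polynomial defines an invariant curve, so by Lemma 2 it is a monomial. Then $f$ is a monomial, contradicting $XY\neq0$. This proves the claim.

*Step 2: finiteness.* Put $\omega_0=\omega/\omega(\delta)$ and $\omega_k=\mathcal L_\delta^{\,k}\omega_0$, where $\mathcal L$ is the Lie derivative. Then $\omega_k(\delta)=0$ for $k\ge1$. Contracting $\omega_0\wedge d\omega_0=0$ with $\delta$ gives $d\omega_0=\omega_0\wedge\omega_1$. Hence

$$d\omega_k=\sum_{i=0}^k\binom ki\,\omega_i\wedge\omega_{k+1-i}.\tag{27}$$

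Since $[\delta,\partial]=0$, every $\omega_k$ vanishes on $\partial$, and (27) gives $\mathcal L_\partial\omega_k=0$.

Forms annihilated by $\mathcal L_\partial$ that are dependent over $\mathcal F$ are dependent over $\mathbb C$. To see this, apply $\mathcal L_\partial$ to a shortest relation in which one coefficient is $1$. The space of one-forms has finite dimension over $\mathcal F$. So for some $k$ the forms $\omega_0,\dots,\omega_k$ are independent over $\mathcal F$, while

$$\omega_{k+1}=c_1\omega_1+\dots+c_k\omega_k,\qquad c_i\in\mathbb C .$$

There is no $\omega_0$ term, as contraction with $\delta$ shows.

Apply $d$ to this relation and use (27). If $k\ge3$, the coefficient of $\omega_2\wedge\omega_k$ is $(k+1)(k-2)/2$ on the left and zero on the right. So $k\le2$. If $k=2$, the coefficient of $\omega_1\wedge\omega_2$ gives $2c_2=c_2$. In all cases, therefore, $\omega_3=c\,\omega_1$ with $c$ constant. Replacing $\omega_2$ by $\omega_2-\frac c2\omega_0$, we obtain

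$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2 .\tag{28}$$

*Step 3: return to the plane.* Complete $X,Y$ to a transcendence basis $X,Y,t_1,\dots,t_q$ of $\mathcal F$, and set $dt_i=0$. For $f,g\in\mathcal F$ with $f\neq0$, the relations (28) are preserved when the triple is replaced by

$$\Big(f\omega_0,\ \omega_1-\frac{df}f,\ \frac{\omega_2}f\Big)\quad\text{or}\quad\Big(\omega_0,\ \omega_1+g\omega_0,\ \omega_2+g\omega_1+\frac{g^2}2\omega_0-dg\Big).$$

We may thus arrange that $\omega_0=\omega$ and $\omega_1=-\phi_Y\,dX$. The second relation of (28) gives $\omega_2=-\phi_{YY}\,dX+S\omega$ with $S\in\mathcal F$, and the third is then (26).

The average of the conjugates of $S$ over $\mathbb C(X,Y,t_1,\dots,t_q)$ also solves (26). Giving the $t_i$ generic complex values yields a solution in $\mathbb C(X,Y)$. ∎

### 3.3 The obstruction

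**Lemma 4.** *Equation (26) has no rational solution.*

*Proof.* Suppose $S$ is one.

*Step 1: local first integrals.* Take a point off the axes that is not an equilibrium, and a local holomorphic first integral $h$ with $dh\ne0$. Differentiating $h_X+\phi h_Y=0$ shows that the Schwarzian derivative $\{h,Y\}$ solves (26), and that $h_Y^2$ solves its homogeneous part. Hence

$$S-\{h,Y\}=\sigma(h)\,h_Y^2$$

for some meromorphic function $\sigma$.

A pole of $\sigma$ would place a trajectory inside the polar curve of $S$ or inside the curve $\dot X=0$. Lemma 2 excludes this. Solving $\{H,h\}=\sigma$ therefore gives a local first integral $H$ that is a submersion to $\mathbb{CP}^1$ and satisfies $\{H,Y\}=S$. Any two such integrals differ by a Möbius transformation. The same construction works at nonequilibrium points of $Y=0$, provided $S$ has no pole along that line.

*Step 2: a condition on equilibria.* Suppose Step 1 applies throughout a punctured ball around an equilibrium. A punctured ball in $\mathbb C^2$ is simply connected, so $H$ continues to a single-valued function on it. By Levi's extension theorem, $H=f/g$ with $f,g$ coprime and holomorphic near the centre. Since $H$ is a submersion away from the centre, Hartogs' theorem gives

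$$g\,df-f\,dg=\chi\,(\dot X\,dY-\dot Y\,dX),$$

with $\chi$ holomorphic and nonzero at the centre. There are two possibilities:

- Both $f$ and $g$ vanish at the centre. Comparing linear terms shows that the Jacobian of (8) there is a multiple of the identity.
- One of $H$, $1/H$ is holomorphic. Then $\dot X\,dY-\dot Y\,dX$ has a nonvanishing holomorphic integrating factor, so the Jacobian is traceless.

*Step 3: the case $a+b\ne2ab$.* The equilibrium (10) lies off the axes. Its Jacobian is

$$\begin{pmatrix}-X_*&(1-2b)X_*\\(b-2)Y_*&-bY_*\end{pmatrix}.$$

This matrix is not diagonal, and its trace is $(b-a)/[2(1-b)]\ne0$. This contradicts Step 2.

*Step 4: the case $a+b=2ab$.* Now $1/2<b<1$, and $a$ is not an integer, as shown in Lemma 2. Expand $\phi=\phi_1Y+\phi_2Y^2+\cdots$. With $E=X^a(1-X)^{2-a-b}$, we have $\phi_1=E_X/E$ and

$$E\phi_2=\frac{(1-b)(a-b)}{a}\,\frac{X^a}{(1-X)^{a+b}}-\Big(1-2b+\frac ba\Big)\frac{d}{dX}\,\frac{E}{1-X}.\tag{29}$$

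By Lemma 1, with $\lambda=a+1$ and $\mu=1-a-b$, no primitive of $E\phi_2$ is a rational multiple of $E$.

Suppose $S=S_kY^k+S_{k+1}Y^{k+1}+\cdots$ with $k<0$ and $S_k\ne0$. The lowest order of (26) gives $S_k=cE^{-k-2}$. Neither $E$ nor $E^2$ is rational, so $k\ne-1,-4$. The next order gives

$$\frac{d}{dX}\big(S_{k+1}E^{k+3}\big)=-c\,(k+4)\,E\phi_2 .$$

Since $E^{k+2}$ is rational, this is a primitive of the kind just excluded. So $S$ has no pole along $Y=0$.

Step 2 now applies at the saddle $(1,0)$, whose eigenvalues are $-1$ and $2/N$. It forces $N=2$ and gives a holomorphic first integral $H_1(X)Y+H_2(X)Y^2+\cdots$ with $H_1\not\equiv0$. Then $H_1E$ is a nonzero constant $c$, and $d(H_2E^2)/dX=-cE\phi_2$.

For $N=2$ the function $E$ is meromorphic at $X=1$, so $E\phi_2$ must have zero residue there. But by (29), with $a+b=3$, this residue is a nonzero multiple of $a(a-1)$. This is a contradiction. ∎

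*Proof of part (ii).* By (9), a nonvacuum closed-form solution gives closed-form functions $X(z),Y(z)$ with $XY\ne0$. By Lemmas 3 and 4 they are constant. They therefore equal (10), and the solution is the power law. ∎

## 4 Discussion of the spacetimes

The only entry of Table 1 with $0<w\le1$ is $D=11$, $w=2/5$. We classify its spacetimes of positive density, which satisfy all the standard energy conditions. They correspond to maximal intervals on which $P_4>0$ and $P_6>0$.

Let $z_0$ be a finite endpoint of such an interval. If $P_4(z_0)>0$, then $z_0$ is a zero of $P_6$, and it is simple by (19). If $P_4(z_0)=0$, then $0\le P_6(z_0)=-8P_3(z_0)^2$, so all four polynomials (15) vanish at $z_0$. In that case $\alpha=-z_0^2$ and $\beta=2z_0^3$, and with $x=z-z_0$,

$$P_3=x^2(x+3z_0),\qquad P_4=x^3(x+4z_0),\qquad P_6=x^5(x+6z_0).\tag{30}$$

In both cases $u\to0$ at $z_0$. Since $u'=K+3Q>0$, there is at most one finite endpoint. There is at least one, because $P_4(0)=-3\alpha^2\le0$. Using the reflection $(z,\beta)\to(-z,-\beta)$, we may take the interval to be $z>z_0$. In (30) this requires $z_0\ge0$. Hence there are exactly three types, shown in Table 2.

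**Table 2.** The positive-density spacetimes with $D=11$, $w=2/5$. All extend to $r=\infty$.

| Criterion | Centre | Central density |
|---|---|---|
| (30), $z_0>0$ | regular | finite |
| (30), $z_0=0$ | naked singularity | diverges as $r^{-2}$ |
| $P_4(z_0)>0$ | naked singularity of negative mass | tends to zero |

### 4.1 The case of a regular centre

Put $x=12z_0y^2$ in (30), and absorb constants into $t$ and a length $\ell$. Then (17) becomes

$$\begin{gathered}ds^2=-\frac{(1+3y^2)^{5/3}}{1+2y^2}\,dt^2+\ell^2\,\frac{(1+2y^2)^{1/4}}{(1+3y^2)^{1/12}}\left[\frac{1+3y^2}{1+2y^2}\,dy^2+y^2d\Omega^2\right],\\ \kappa p=\frac25\,\kappa\rho=\frac{9}{\ell^2}\,\frac{(1+2y^2)^{7/4}}{(1+3y^2)^{35/12}} .\end{gathered}\tag{31}$$

The metric is analytic at the centre $y=0$. The density is positive and decreases outward, and the sound speed is $\sqrt{2/5}$. Like other isothermal spheres [19], it has infinite radius and mass.

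By the Theorem, (31) is, up to scale, the only nonvacuum closed-form solution with a regular centre for any $D\ge4$ and any $0<w\le1$.

### 4.2 The singular cases

For $\alpha=\beta=0$ we obtain the power law,

$$ds^2=-r^{8/7}dt^2+\frac{54}{49}\,dr^2+r^2d\Omega^2,\qquad \kappa p=\frac{4}{3r^2}.\tag{32}$$

All three types have this leading behaviour as $z\to\infty$.

If $P_4(z_0)>0$, then $r^8\propto z-z_0$ near the centre. Both $B$ and $1/X$ diverge there as $r^{-8}$, as in the Schwarzschild–Tangherlini metric with negative mass. The pressure, proportional to $B^{-7/4}$, tends to zero. In the dual metric (18), the same simple zero of $P_6$ is a nondegenerate Killing horizon of finite area.

### 4.3 The conformal diagrams

The tortoise coordinate of (17) is proportional to $\int P_6^{1/8}P_4^{-3/8}dz$. For the three rows of Table 2, the integrand behaves near $z_0$ as $x^{-1/2}$, $x^{-3/4}$ and $x^{1/8}$, respectively. At infinity it behaves as $z^{-3/4}$. Each conformal diagram is therefore a triangle with a timelike centre and two null outer boundaries.

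## 5 Summary and final comments

We have determined every dimension and every constant $w$ for which the static spherical perfect fluid problem can be solved in closed form, together with the general solutions. The $w=-1/6$ solution of [3] belongs to one of six families. Outside these families there are exactly two solvable cases, both in eleven dimensions, and one of them contains the regular sphere (31).

In four dimensions the list is $w=-1,-1/3,-1/5,-1/6$. For any other $w\neq0$, including radiation and stiff matter, no nonvacuum solution other than the power law has closed form. This holds for each individual solution and in every radial coordinate. It does not exclude series representations, or functions defined by nonlinear equations outside our Definition.

## References

1. A. D. Chernin, D. I. Santiago and A. S. Silbergleit, Phys. Lett. A **294** (2002) 79.
2. İ. Semiz, *The general static spherical perfect fluid solution with EoS parameter $w=-1/5$*, arXiv:2007.08166.
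3. İ. Semiz, *The general static spherical perfect fluid solution in GR with EoS parameter $w=-1/6$*, arXiv:2210.16648.
4. B. V. Ivanov, *Integrable cases of gravitating static isothermal fluid spheres*, arXiv:gr-qc/0107060.
5. R. Iacono and J. Llibre, *Liouvillian integrability of gravitating static isothermal fluid spheres*, J. Math. Phys. **55** (2014) 102501.
6. Y. Tomikawa, I. Obara and T. Orimo, *Exact solutions for static spherically symmetric spacetime with a perfect fluid in Rastall theory*, arXiv:2607.26463.
7. H. Maeda, *Vacuum-dual static perfect fluid obeying $p=-(n-3)\rho/(n+1)$ in $n(\ge4)$ dimensions*, arXiv:2210.10795.
8. H. Umemura, *Birational automorphism groups and differential equations*, Nagoya Math. J. **119** (1990) 1.
9. V. R. Gavrilov and V. N. Melnikov, *Integration of D-dimensional 2-factor spaces cosmological models by reducing to the generalized Emden-Fowler equation*, arXiv:gr-qc/9801042.
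10. J. Moulin Ollagnier, *Liouvillian integration of the Lotka-Volterra system*, Qual. Theory Dyn. Syst. **2** (2001) 307.
11. A. D. Polyanin and V. F. Zaitsev, *Handbook of Exact Solutions for Ordinary Differential Equations*, 2nd ed. (Chapman & Hall/CRC, 2003).
12. H. A. Buchdahl, Aust. J. Phys. **9** (1956) 13.
13. R. C. Tolman, Phys. Rev. **55** (1939) 364.
14. Yu. Ilyashenko and S. Yakovenko, *Lectures on Analytic Differential Equations* (AMS, 2008).
15. M. F. Singer, *Liouvillian first integrals of differential equations*, Trans. Amer. Math. Soc. **333** (1992) 673.
16. G. Casale, *Suites de Godbillon-Vey et intégrales premières*, C. R. Math. Acad. Sci. Paris **335** (2002) 1003; *Le groupoïde de Galois de $P_1$ et son irréductibilité*, Comment. Math. Helv. **83** (2008) 471.
17. D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira and F. Touzet, *Complex codimension one singular foliations and Godbillon-Vey sequences*, arXiv:math/0406293.
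18. M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003).
19. P.-H. Chavanis, *Relativistic stars with a linear equation of state: analogy with classical isothermal spheres and black holes*, arXiv:0707.2292.
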